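\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corol}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{scheme}{Scheme}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\KL}[2]{D\big(#1\,\big\|\,#2\big)}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\tf}{\tilde f}
\newcommand{\tF}{\tilde F}
\newcommand{\tu}{\tilde u}
\newcommand{\tmu}{\tilde\mu}
\newcommand{\teps}{\tilde\eps}
\newcommand{\om}{\bar m}

\begin{document}
\title{Writing on Dirty Paper with Feedback\\ and Finite Look-Ahead}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider communication over a Gaussian channel with additive interference, where the encoder sees the interference $d$ samples ahead and has noiseless output feedback. With unlimited look-ahead, the interference-free capacity $C$ is achievable. We ask how fast this limit is approached.
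We treat first interference that is arbitrary subject to a power limit, and show that the gap to $C$ is $e^{-(2C+o(1))d}$, at every signal-to-noise ratio and every interference power. A linear scheme attains this exponent. The main contribution is a converse that holds for all encoders, including nonlinear and discontinuous ones.
For i.i.d.\ Gaussian interference, we obtain bounds on the exponent that meet as the interference becomes strong.
For interference with no power limit, we further show that the gap is still exponentially small, with an exponent between $2C/3$ and $2C$.
Without feedback, the gap is at least of order $1/d$ in all three settings. Feedback therefore strictly increases the capacity for every sufficiently long look-ahead.
\end{abstract}

\section{Introduction}
\label{s:intro}

Precoding against interference that is known at the transmitter is a basic operation in broadcast transmission, in signaling over dispersive channels and in information embedding.

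Its limits are well understood when the whole interference sequence is known in advance. Building on the work of Gel'fand and Pinsker~\cite{GP}, Costa~\cite{Costa} proved that Gaussian interference then causes no loss of capacity on the Gaussian channel. This \textit{dirty-paper} result was extended to general interference in~\cite{CL,ESZ}.

A transmitter that operates in real time, however, sees only a finite number $d$ of future interference samples. The case $d=0$ is Shannon's causal setting~\cite{Shannon}, whose Gaussian version is known as \textit{dirty tape}. For general $d$, Erez, Shamai and Zamir~\cite{ESZ} (see also~\cite{CS}) proposed lattice strategies. Their gap to Costa's capacity is at most the shaping loss of a lattice of dimension $d+1$, which is $O((\log d)/d)$ for good lattices~\cite{ZF}. Weissman and El~Gamal~\cite{WE} gave a multi-letter characterization of the look-ahead capacity of discrete channels.

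Many links also provide feedback. For i.i.d.\ states, feedback increases the capacity neither at $d=0$ nor at $d=\infty$~\cite{MW,SSP}. It does simplify coding: Merhav and Weissman~\cite{MW} and Liu and Elia~\cite{LE} attained Costa's capacity, for $d=\infty$, with variants of the Schalkwijk--Kailath scheme~\cite{SK}.

Less is known between these extremes. Shemuel, Sabag and Permuter~\cite{SSP} derived achievable rates for discrete channels with feedback and look-ahead, and left open whether feedback can increase the capacity. A recent paper~\cite{FBLA} shows that it can, for a discrete channel with $d=1$. To the best of our knowledge, the rate at which the feedback capacity approaches Costa's has not been determined, and no converse below the interference-free capacity has been available for the Gaussian channel with feedback and $d\ge1$.

In this paper we determine this rate for power-limited interference. The model is given in Sec.~\ref{s:model}. In Sec.~\ref{s:main} we prove that the gap decays as $(1+P)^{-d}$ up to subexponential factors, where $P$ is the signal-to-noise ratio. The converse follows the influence of one interference sample on the channel outputs. This influence is zero until the sample enters the window. In a nearly optimal code it must be of constant order by the time the sample reaches the channel. We bound the factor by which it can grow in a single channel use.

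We apply the same bound to i.i.d.\ Gaussian interference in Sec.~\ref{s:gauss}. In Sec.~\ref{s:arb} we remove the power limit on the interference by a modulo reduction. We compare with coding without feedback in Sec.~\ref{s:gain}, and close in Sec.~\ref{s:disc} with the cases in which our bounds do not meet.

\subsection{Notation}

Logarithms are natural. We write $[n]\triangleq\{1,\ldots,n\}$ and $s^t\triangleq(s_1,\ldots,s_t)$, and $s_{\setminus t}$ denotes the sequence $s^n$ without its $t$th entry. The centered Gaussian density of variance $V$ is $\phi_V$, and $\phi\triangleq\phi_1$. The norm $\norm{\cdot}$ is the $L^2$ norm with respect to Lebesgue measure, and $\norm{\cdot}_J$ is its restriction to a set $J$. A divergence $D(\cdot\|\cdot)$ between conditional laws is always averaged over the conditioning variables. We use the standard inequality $\norm{\sqrt p-\sqrt{p'}}^2\le D(p\|p')$ for densities $p,p'$.

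\section{Problem Statement}
\label{s:model}

Transmission takes place over the time interval $[n]$. The message $m$ is uniform over $[\lceil e^{nR}\rceil]$. The two terminals share a random variable $\omega$, and we write $\om\triangleq(m,\omega)$.

\textit{Channel.} The output at time $t$ is
\begin{align}
y_t=x_t+s_t+z_t,\qquad t\in[n],
\end{align}
where $x_t$ is the input, $s_t$ is the interference, and the noises $z_t$ are i.i.d.\ standard Gaussian. The variables $m$, $\omega$, $s^n$ and $z^n$ are independent. We set $s_t=0$ for $t>n$.

\textit{Encoder.} Applies a measurable map
\begin{align}
x_t=\mathcal E_t\big(\om,s^{t+d},y^{t-1}\big),
\end{align}
where $d\ge0$ is the \textit{look-ahead}, subject to
\begin{align}
\label{eq:power}
\sum_{t=1}^n\E[x_t^2]\le nP .
\end{align}

\textit{Decoder.} Estimates $m$ from $(y^n,\omega)$.

\textit{Interference.} We consider three models.
\begin{itemize}
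\item \textit{Power-limited:} $s^n$ is any deterministic sequence with $\sum_t s_t^2\le nQ$.
\item \textit{Gaussian:} the $s_t$ are i.i.d.\ centered Gaussian of variance $Q$.
\item \textit{Unconstrained:} $s^n$ is any deterministic sequence.
\end{itemize}
In the first and third models, \eqref{eq:power} must hold for every admissible $s^n$, and the error probability is the supremum over such sequences. In the second model, both are averaged over $s^n$. Throughout, $P,Q>0$ and
\begin{align}
C\triangleq\tfrac12\log(1+P).
\end{align}

\begin{defn}[Capacity gap]
The capacity $C_d$ is the supremum of the rates $R$ at which the error probability can be made to vanish as $n\to\infty$, with $d$ fixed. The \textit{gap} is $\Delta_d\triangleq C-C_d$.
\end{defn}

\begin{defn}[Look-ahead exponents]
The lower and upper \textit{look-ahead exponents} are
\begin{align}
\underline E\triangleq\liminf_{d\to\infty}\frac1d\log\frac1{\Delta_d},\qquad
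\overline E\triangleq\limsup_{d\to\infty}\frac1d\log\frac1{\Delta_d}.
\end{align}
\end{defn}

\section{Look-Ahead Exponent for Power-Limited Interference}
\label{s:main}

The following theorem is our main result.

\begin{thm}[Look-ahead exponent]
\label{thm:main}
For power-limited interference, $\Delta_d>0$ for every $d$, and
\begin{align}
\underline E=\overline E=\log(1+P)=2C .
\end{align}
\end{thm}

\begin{remark}
The look-ahead needed to come within $\Delta$ of Costa's capacity is thus $(1+o(1))\log(1/\Delta)/(2C)$ as $\Delta\to0$. Its leading term does not depend on $Q$.
\end{remark}

\begin{remark}
Schemes for known interference commonly use quantization or modulo operations, which can make the input arbitrarily sensitive to an interference sample. The converse assumes no regularity of the encoder, and shows that such operations cannot improve the exponent.
\end{remark}

We analyze a linear scheme in Sec.~\ref{ss:ach}. The converse is proved in Sec.~\ref{ss:conv}, using two inequalities for a single channel use that are established in Sec.~\ref{ss:step}.

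\subsection{Achievability}
\label{ss:ach}

The idea of offsetting the Schalkwijk--Kailath message point by a weighted sum of future interference samples is due to~\cite{MW,LE}. We truncate this sum to the available window. Fix $a>1$ and $R<\log a$, and let $\lambda\triangleq1-a^{-2}$.

\begin{scheme}[Linear]
\label{sch:lin}
\

\emph{Offline.}
\begin{itemize}
\item The messages are mapped to points $\theta\in[0,1]$ with spacing $e^{-nR}$.
\item The terminals draw a starting time $t_0$ uniformly from $[\lceil\sqrt n\rceil]$. Nothing is sent before $t_0$.
\item The terminals draw i.i.d.\ uniform signs, and multiply the input and the output at time $t$ by the $t$th sign. We keep the notation $x_t,s_t,z_t,y_t$ for the resulting channel. Its interference samples are independent and centered, with $\sum_t\E[s_t^2]\le nQ$.
\end{itemize}

\emph{Encoder.} Sets $\theta_{t_0}=\theta$. At time $t\ge t_0$:
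\begin{itemize}
\item Sends
\begin{align}
\label{eq:x}
x_t=\theta_t-\lambda\sum_{i=0}^d a^{-i}s_{t+i}.
\end{align}
\item Receives $y_t$ and updates $\theta_{t+1}=a(\theta_t-\lambda y_t)$.
\end{itemize}

\emph{Decoder.} Outputs the message point nearest to $\hat\theta\triangleq\lambda\sum_{t=t_0}^n a^{-(t-t_0)}y_t$.
\end{scheme}

\emph{Performance analysis.}
Define $x_{n+1}$ by \eqref{eq:x}, so that $x_{n+1}=\theta_{n+1}$. Substituting $y_t=x_t+s_t+z_t$ in the update gives
\begin{align}
\label{eq:xrec}
x_{t+1}=a^{-1}x_t-a\lambda z_t-\lambda a^{-d}s_{t+d+1}.
\end{align}
Given $t_0$, the three terms on the right are orthogonal. Taking second moments and summing over $t$,
\begin{align}
\lambda\,\E\sum_{t=t_0}^{n+1}x_t^2\le\E[x_{t_0}^2]+na^2\lambda^2+n\lambda^2a^{-2d}Q .
\end{align}
Because $t_0$ is uniform, $\E[x_{t_0}^2]\le1+(d+1)Q\sqrt n$. Hence \eqref{eq:power} holds for all large $n$ provided that
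\begin{align}
\label{eq:cond}
(a^2-1)\big(1+Qa^{-2(d+1)}\big)<P .
\end{align}
Moreover, $\theta-\hat\theta=a^{-(n+1-t_0)}x_{n+1}$ and $\E[x_{n+1}^2]=O(n)$. Since $R<\log a$, Chebyshev's inequality shows that the error probability decays exponentially in $n$, uniformly in $s^n$.

Now fix $\eta>0$ and choose $a^2=1+P-(1+\eta)PQ(1+P)^{-d-1}$. If $dQ(1+P)^{-d}\to0$ as $d\to\infty$, then $a^{-2(d+1)}=(1+o(1))(1+P)^{-d-1}$, and \eqref{eq:cond} holds for large $d$. Therefore
\begin{align}
\label{eq:ach}
\Delta_d\le(1+o(1))\frac{PQ}{2(1+P)^{d+2}},
\end{align}
and in particular $\underline E\ge\log(1+P)$.
\hfill$\IEEEQED$

\subsection{Impossibility (Converse)}
\label{ss:conv}

We test the code against a burst of Gaussian interference of variance $W$. Define
\begin{align}
G_W\triangleq1+P+\frac{(1+P)^2}{W}.
\end{align}

\begin{prop}[Gaussian burst]
\label{prop:burst}
For all $W,\eta>0$ there is a constant $c>0$, depending only on $(P,W,\eta)$, with the following property. Let $d<N\le n$, let $s_1,\ldots,s_N$ be i.i.d.\ centered Gaussian of variance $W$, and let $s_t=0$ for $t>N$. Then every encoder with look-ahead $d$ that meets \eqref{eq:power} on average over $s^n$ satisfies
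\begin{align}
nC-I(\om;y^n)\ge\frac{c\,(N-d)}{(d+1)^2\,(G_W+\eta)^d}.
\end{align}
\end{prop}

To prepare for the proof, let
\begin{align}
\beta\triangleq\frac1{1+P},\qquad \frac1\tau\triangleq\frac1W+\beta,\qquad\kappa\triangleq\beta\tau<1,\qquad q(s|y)\triangleq\phi_\tau(s-\kappa y).
\end{align}
By Bayes' rule,
\begin{align}
\label{eq:bayes}
\phi_W(s)\,\phi_{1+P}(y-s)=\phi_{1+P+W}(y)\,q(s|y).
\end{align}
We shall see that in a nearly optimal code the posterior of each interference sample is close to $q$. The next definition measures this closeness for one channel use.

\begin{defn}[Step and defect]
A \textit{step} is a pair $(f,u)$, where $f\in L^2(\reals)$ is nonnegative and $u:\reals\to\reals$ is measurable. Its \textit{amplitude} is
\begin{align}
F(s,y)\triangleq f(s)\sqrt{\phi\big(y-u(s)-\beta s\big)} .
\end{align}
Its \textit{defect} $\eps$ is the distance in $L^2(\reals^2)$ from $F$ to the closed subspace
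$\big\{g(y)\sqrt{q(s|y)}:g\in L^2(\reals)\big\}$.
\end{defn}

Here $f^2$ is an unnormalized density of the current interference sample $s$, and $u(s)+\beta s$ is the sum of $s$ and the channel input.

\begin{lemma}[Growth in one step]
\label{lem:growth}
For every $\eta>0$ there is a constant $K$, depending only on $(P,W,\eta)$, such that any two steps $(f,u)$ and $(\tf,\tu)$, with amplitudes $F,\tF$ and defects $\eps,\teps$, satisfy
\begin{align}
\norm{F-\tF}^2\le(G_W+\eta)\norm{f-\tf}^2+K(\eps^2+\teps^2).
\end{align}
\end{lemma}

\begin{lemma}[Defect near the prior]
\label{lem:floor}
There is a constant $c_1\in(0,1]$, depending only on $(P,W)$, such that every step satisfies
\begin{align}
c_1\norm f\le\eps+2\norm{f^\perp},
\end{align}
where $f^\perp$ is the component of $f$ orthogonal to $\sqrt{\phi_W}$.
\end{lemma}

\begin{IEEEproof}[Proof of Prop.~\ref{prop:burst}]
Given $(\om,s^n)$, the density of $y^t$ is
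\begin{align}
p_t(y^t|\om,s^n)=\prod_{i=1}^t\phi\Big(y_i-s_i-\mathcal E_i(\om,s^{i+d},y^{i-1})\Big).
\end{align}

\textbf{\emph{The loss as a divergence.}}
Let $L\triangleq\KL{P_{s^N|\om,y^n}}{\prod_{t\le N}q(\cdot|y_t)}$. Let $r$ be the product density on $\reals^n$ whose first $N$ factors are $\phi_{1+P+W}$ and whose other factors are $\phi_{1+P}$. Then
\begin{subequations}
\label{eq:loss}
\begin{align}
I(\om;y^n)+L&\le\E\log\frac{p(y^n|\om)\,p(s^N|\om,y^n)}{r(y^n)\prod_{t\le N}q(s_t|y_t)}\label{eq:loss:a}\\
&=\sum_{t=1}^n\E\log\frac{\phi(z_t)}{\phi_{1+P}(x_t+z_t)}\label{eq:loss:b}\\
&=nC+\frac{\sum_t\E[x_t^2]-nP}{2(1+P)}\ \le\ nC,\label{eq:loss:c}
\end{align}
\end{subequations}
where \eqref{eq:loss:a} holds because $D(P_{y^n}\|r)\ge0$, \eqref{eq:loss:b} follows from Bayes' rule and \eqref{eq:bayes}, and \eqref{eq:loss:c} uses the independence of $x_t$ and $z_t$ together with \eqref{eq:power}.

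\textbf{\emph{Dividing the loss among the samples.}}
For $t\in[N]$, let $\delta_t\triangleq\KL{P_{s_t|\om,s_{\setminus t},y^t}}{q(\cdot|y_t)}$. We claim that
\begin{align}
\label{eq:sum}
\sum_{t=1}^N\delta_t\le(d+1)L .
\end{align}
Fix a residue class modulo $d+1$. Expand $L$ by the chain rule, revealing first the samples outside the class and then those in the class in increasing order. All terms are nonnegative. For $t$ in the class, the conditioning includes $\om$, $y^t$ and all $s_i$ with $i\le t+d$, $i\ne t$. By convexity of divergence, dropping the remaining conditioning variables cannot increase this term. The resulting divergence equals $\delta_t$, since the samples after time $t+d$ are independent of $(\om,s^{t+d},y^t)$. Summing over the $d+1$ classes proves \eqref{eq:sum}.

Each value $v$ of $(\om,s_{\setminus t},y^{t-1})$ defines a step in the variable $s_t$:
\begin{align}
f_v(s_t)&\triangleq\sqrt{\phi_W(s_t)\,p_{t-1}(y^{t-1}|\om,s^n)},\\
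u_v(s_t)&\triangleq\mathcal E_t(\om,s^{t+d},y^{t-1})+(1-\beta)s_t .
\end{align}
Its squared amplitude is $F_v^2(s_t,y_t)=\phi_W(s_t)p_t(y^t|\om,s^n)$. Let $\int dv$ denote expectation over $(\om,s_{\setminus t})$ and Lebesgue integration over $y^{t-1}$. Choose $g(y)=\norm{F_v(\cdot,y)}$ in the definition of the defect, and bound the squared Hellinger distance by the divergence. This gives
\begin{align}
\label{eq:defect}
\int\eps_v^2\,dv\le\delta_t .
\end{align}

\textbf{\emph{The influence of one sample.}}
Fix $j$ with $d<j\le N$. Let $\tilde s^n$ be $s^n$ with $s_j$ replaced by an independent copy, and define\footnote{Measuring the effect of one input coordinate on a transcript by Hellinger distance is a standard device in communication complexity~\cite{BJKS}.}
\begin{align}
h_t\triangleq\E\int\Big(\sqrt{p_t(y^t|\om,s^n)}-\sqrt{p_t(y^t|\om,\tilde s^n)}\Big)^2dy^t ,
\end{align}
with $h_0=0$. The encoder does not see $s_j$ before time $j-d$, so $h_{j-d-1}=0$.

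For $j-d\le t<j$, apply Lem.~\ref{lem:growth} to the steps defined by $(\om,s_{\setminus t},y^{t-1})$ and $(\om,\tilde s_{\setminus t},y^{t-1})$, and integrate. The terms $\norm{F-\tF}^2$ and $\norm{f-\tf}^2$ integrate to $h_t$ and $h_{t-1}$, respectively. By \eqref{eq:defect},
\begin{align}
\label{eq:hrec}
h_t\le(G_W+\eta)h_{t-1}+2K\delta_t .
\end{align}

At time $t=j$ we have $\int\norm{f_v}^2dv=1$. Also, $\norm{f_v^\perp}^2$ is the variance of $\sqrt{p_{j-1}}$ over $s_j\sim\phi_W$, so $\int\norm{f_v^\perp}^2dv=h_{j-1}/2$. Squaring and integrating the bound of Lem.~\ref{lem:floor}, and then iterating \eqref{eq:hrec},
\begin{align}
c_1^2\le2\delta_j+4h_{j-1}\le(2+8K)(G_W+\eta)^d\sum_{t=j-d}^j\delta_t .
\end{align}
Sum over $j$. Each $\delta_t$ appears at most $d+1$ times, so \eqref{eq:sum} and \eqref{eq:loss} complete the proof.
\end{IEEEproof}

\begin{IEEEproof}[Proof of the converse part of Th.~\ref{thm:main}]
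Consider codes of rate $R$ with vanishing error probability for power-limited interference. Fix $W\ge Q$, and apply the burst of Prop.~\ref{prop:burst} with $N=\lfloor nQ/(2W)\rfloor$.

The burst may violate the power limit. We therefore modify the encoder to send zeros from the first time at which the samples it has seen have energy above $nQ$. Before that time, it acts as it would on the admissible sequence obtained by setting the samples not yet seen to zero. Hence \eqref{eq:power} holds for every realization of the burst. By the law of large numbers, the burst is admissible with probability tending to one, so the error probability still vanishes.

Fano's inequality gives $nR\le I(m;y^n|\omega)+o(n)\le I(\om;y^n)+o(n)$. By Prop.~\ref{prop:burst},
\begin{align}
\Delta_d\ge\frac{Q}{2W}\cdot\frac{c}{(d+1)^2(G_W+\eta)^d}>0 .
\end{align}
Thus $\overline E\le\log(G_W+\eta)$. Letting $\eta\to0$ and $W\to\infty$ yields $\overline E\le\log(1+P)$.
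\end{IEEEproof}

\subsection{Proofs of the Single-Step Inequalities}
\label{ss:step}

Write $\chi\triangleq\sqrt\phi$, $w(s,y)\triangleq\sqrt{q(s|y)}$ and $\psi\triangleq\sqrt{\phi_V}$, where
\begin{align}
\label{eq:V}
\frac1V\triangleq\frac1\tau-\beta^2=\frac1W+\beta(1-\beta).
\end{align}
Note that $V<W$ and $G_W-1=1/(\beta^2V)$. For any constant $u$,
\begin{align}
\label{eq:free}
\frac{\psi(s-\beta Vu)\,\chi(y-u-\beta s)}{w(s,y)}\quad\text{does not depend on }s,
\end{align}
because the coefficients of $s^2$, $su$ and $sy$ in the exponent all vanish. A Gaussian $f^2$ of variance $V$, with a matching constant $u$, therefore has zero defect. Conversely, we shall show that a step with small defect has this form locally. This is a quantitative version of the classical characterization of bivariate normal laws by their conditionals~\cite{ACS}. Only a local statement is possible, since mixtures of widely separated Gaussians also admit small defects.

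Given a step, let $gw$ be the orthogonal projection of $F$ on the subspace that defines the defect, and let
\begin{align}
e(s)&\triangleq\norm{F(s,\cdot)-g\,w(s,\cdot)},&
\mu(s)&\triangleq\beta Vu(s),&
f_s(s')&\triangleq f(s)\frac{\psi(s'-\mu(s))}{\psi(s-\mu(s))}.
\end{align}
Thus $\int e^2=\eps^2$, and $f_s$ is the Gaussian profile centered at $\mu(s)$ that agrees with $f$ at $s$. Call $s$ \textit{$B$-central} if $|s-\mu(s)|\le B$. By \eqref{eq:V},
\begin{align}
\label{eq:resid}
s-\kappa\big(u(s)+\beta s\big)=\frac\tau V\big(s-\mu(s)\big).
\end{align}
Hence, if $s$ is not $B$-central and $|y-u(s)-\beta s|\le1$, then $(s,y)$ belongs to
\begin{align}
\mathcal T_B\triangleq\big\{(s,y):|s-\kappa y|>\tau B/V-1\big\}.
\end{align}
Let $\pi_B$ be the probability that a centered Gaussian of variance $\tau$ exceeds $\tau B/V-1$ in absolute value. Then $\pi_B\to0$ as $B\to\infty$, and for every $g\in L^2(\reals)$,
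\begin{align}
\label{eq:tail}
\norm{gw}_{\mathcal T_B}^2=\pi_B\norm{gw}^2 .
\end{align}

We need two auxiliary estimates.

\begin{lemma}
\label{lem:elem}
There is an absolute constant $c_2>0$ such that, for all $A,A'\ge0$ and $b\in\reals$,
\begin{align}
\norm{A\chi-A'\chi(\cdot-b)}_{[-1,1]}\ge c_2\min\big\{A,\ |A-A'|+A|b|\big\}.
\end{align}
\end{lemma}

\begin{IEEEproof}
The case $AA'=0$ is immediate, so take $A=1$ and $A'>0$. The left side is at least $\chi(1)\norm{1-e^\ell}_{[-1,1]}$, where $\ell(y)=\log A'-b^2/4+by/2$. Let
\[
M\triangleq\max_{[-1,1]}|\ell|=|\log A'-b^2/4|+|b|/2 .
\]
We have $|\ell|\ge M/2$ on a subinterval of length $1/2$, and $|1-e^\ell|\ge\frac12\min\{1,|\ell|\}$. The left side is therefore at least a constant times $\min\{1,M\}$. If $M\le1$, then $|b|\le2M$ and $|\log A'|\le2M$, so $|1-A'|+|b|\le9M$.
\end{IEEEproof}

\begin{lemma}[Local rigidity]
\label{lem:local}
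For every $B>0$ there is a constant $K_B$, depending only on $(P,W,B)$, such that whenever $s$ is $B$-central and $|s'-s|\le B$,
\begin{align}
\min\Big\{f(s),\ |f(s')-f_s(s')|+f(s)|\mu(s')-\mu(s)|\Big\}\le K_B\big(e(s)+e(s')\big).
\end{align}
\end{lemma}

\begin{IEEEproof}
Let $J$ be the interval of radius one around $u(s)+\beta s'$. By \eqref{eq:resid}, $|s-\kappa y|$ is bounded for $y\in J$ in terms of $(P,W,B)$. The same is then true of $\rho(y)\triangleq w(s',y)/w(s,y)$. Since
\[
F(s',\cdot)-\rho F(s,\cdot)=(F-gw)(s',\cdot)-\rho\,(F-gw)(s,\cdot),
\]
the left side has norm on $J$ at most a constant times $e(s)+e(s')$. By \eqref{eq:free},
\[
\rho(y)F(s,y)=f_s(s')\,\chi\big(y-u(s)-\beta s'\big).
\]
Apply Lem.~\ref{lem:elem} with $A=f_s(s')$, $A'=f(s')$ and $b=u(s')-u(s)$. The claim follows, because $f_s(s')$ lies between two positive constant multiples of $f(s)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lem.~\ref{lem:growth}]
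Tildes mark the quantities of the second step. Integrating over $y$ gives
\begin{align}
\label{eq:split}
\norm{F-\tF}^2=\norm{f-\tf}^2+\int\Gamma(s)\,ds,\qquad
\Gamma\triangleq2f\tf\Big(1-e^{-(u-\tu)^2/8}\Big).
\end{align}
Fix $\zeta\in(0,1/4)$. In this proof, $K$ denotes constants that depend only on $(P,W,\zeta)$. We partition the $s$-axis into three sets.

\textbf{\emph{Unequal heights.}}
Let $\mathcal S_1$ be the set on which $\min\{f,\tf\}\le\zeta\max\{f,\tf\}$. There, $\Gamma\le2f\tf\le2\zeta(1-\zeta)^{-2}(f-\tf)^2$. Hence
\begin{align}
\label{eq:S1}
\int_{\mathcal S_1}\Gamma\le4\zeta\norm{f-\tf}^2 .
\end{align}

\textbf{\emph{Non-central points.}}
Let $\mathcal S_2$ consist of the points outside $\mathcal S_1$ that fail to be $B$-central for at least one of the steps, with $B$ chosen below. Suppose that $s$ fails for the first step; the other case is symmetric. With $J$ the interval of radius one around $u(s)+\beta s$, Lem.~\ref{lem:elem} gives
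\[
\Gamma(s)\le\frac2\zeta f(s)^2\min\big\{1,(u(s)-\tu(s))^2\big\}\le\frac2{\zeta c_2^2}\norm{F(s,\cdot)-\tF(s,\cdot)}_J^2 .
\]
Since $\{s\}\times J\subset\mathcal T_B$, the triangle inequality and \eqref{eq:tail} yield
\[
\int_{\mathcal S_2}\Gamma\le\frac2{\zeta c_2^2}\norm{F-\tF}_{\mathcal T_B}^2
\le\frac6{\zeta c_2^2}\Big(\eps^2+\teps^2+\pi_B\norm{(g-\tilde g)w}^2\Big).
\]
Orthogonal projection is a contraction, so $\norm{(g-\tilde g)w}\le\norm{F-\tF}$. Choosing $B$ such that $6\pi_B\le\zeta^2c_2^2$, we obtain
\begin{align}
\label{eq:S2}
\int_{\mathcal S_2}\Gamma\le\zeta\norm{F-\tF}^2+K(\eps^2+\teps^2).
\end{align}

\textbf{\emph{Central points.}}
Let $\mathcal S_3$ be the remaining set, and fix $s\in\mathcal S_3$. Abbreviate $\mu=\mu(s)$ and $\tmu=\tmu(s)$, and write $f_s=A\psi(\cdot-\mu)$ and $\tf_s=\tilde A\psi(\cdot-\tmu)$. Let
\[
\bar\mu(s)\triangleq\frac{\mu+\tmu}2,\qquad\gamma\triangleq e^{-(\mu-\tmu)^2/(8V)} .
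\]
Then $\psi(\cdot-\mu)\psi(\cdot-\tmu)=\gamma\,\phi_V(\cdot-\bar\mu(s))$. Consequently,
\begin{subequations}
\label{eq:Gamma}
\begin{align}
\Gamma(s)&=2A\tilde A\,\gamma\big(1-\gamma^{G_W-1}\big)\,\phi_V\big(s-\bar\mu(s)\big)\label{eq:Gamma:a}\\
&\le(G_W-1)\,2A\tilde A(1-\gamma)\,\phi_V\big(s-\bar\mu(s)\big)\label{eq:Gamma:b}\\
&\le(G_W-1)\,\norm{f_s-\tf_s}^2\,\phi_V\big(s-\bar\mu(s)\big),\label{eq:Gamma:c}
\end{align}
\end{subequations}
where \eqref{eq:Gamma:a} uses $G_W-1=1/(\beta^2V)$, \eqref{eq:Gamma:b} follows from $\gamma(1-\gamma^p)\le-p\gamma\log\gamma\le p(1-\gamma)$ for $p>0$, and \eqref{eq:Gamma:c} holds since $\norm{f_s-\tf_s}^2=(A-\tilde A)^2+2A\tilde A(1-\gamma)$.

We next restrict this norm to a bounded interval. The function $f_s-\tf_s$ lies in the span of
\[
\psi(\cdot-\mu)\qquad\text{and}\qquad\frac{\psi(\cdot-\tmu)-\psi(\cdot-\mu)}{\tmu-\mu},
\]
where the second function is read as $-\psi'(\cdot-\mu)$ when $\tmu=\mu$. These two functions are linearly independent and depend continuously on $(\mu,\tmu)$ in $L^2$. After translating $s$ to the origin, $(\mu,\tmu)$ ranges in $[-B,B]^2$. The unit vectors of all these spans thus form a compact subset of $L^2$, and have uniformly small tails. Hence there is $B'\ge B$, depending only on $(P,W,\zeta)$, such that
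\begin{align}
\label{eq:window}
\norm{f_s-\tf_s}^2\le(1+\zeta)\norm{f_s-\tf_s}_{[s-B',s+B']}^2 .
\end{align}

It remains to replace the Gaussian profiles by $f$ and $\tf$. Write $s\sim s'$ if both $|\mu(s)-\mu(s')|\le\zeta$ and $|\tmu(s)-\tmu(s')|\le\zeta$. Let $\bar e\triangleq e+\tilde e$. We claim that for $s\in\mathcal S_3$ and $|s'-s|\le B'$,
\begin{align}
\label{eq:replace}
|f_s(s')-\tf_s(s')|\le\ind\{s\sim s'\}\,|f(s')-\tf(s')|+K\big(\bar e(s)+\bar e(s')\big).
\end{align}
Indeed, let $X\triangleq K_{B'}(\bar e(s)+\bar e(s'))$.
\begin{itemize}
\item If $X<\zeta\min\{f(s),\tf(s)\}$, then for both steps the minimum in Lem.~\ref{lem:local} is attained by its second entry. Hence $s\sim s'$, and both $|f(s')-f_s(s')|$ and $|\tf(s')-\tf_s(s')|$ are at most $X$.
\item Otherwise, $f(s)$ and $\tf(s)$ are at most $X/\zeta^2$, because $s\notin\mathcal S_1$. Since $s$ is central for both steps, $f_s(s')$ and $\tf_s(s')$ are at most $KX$.
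\end{itemize}

For each fixed $s'$, the weights in \eqref{eq:Gamma:c} add up to little more than one:
\begin{align}
\label{eq:weights}
\int\ind\{s\sim s'\}\,\phi_V\big(s-\bar\mu(s)\big)\,ds
\le\int\max_{|b|\le\zeta}\phi_V\big(s-\bar\mu(s')-b\big)\,ds=1+2\zeta\phi_V(0).
\end{align}
Square \eqref{eq:replace} using $(x+y)^2\le(1+\zeta)x^2+(1+\zeta^{-1})y^2$, substitute in \eqref{eq:window} and \eqref{eq:Gamma}, and integrate over $s$. We bound the main term by \eqref{eq:weights}. The error term integrates to at most $K(\eps^2+\teps^2)$, since $\phi_V$ is bounded and $|s-s'|\le B'$. Thus
\begin{align}
\label{eq:S3}
\int_{\mathcal S_3}\Gamma\le(G_W-1)(1+\zeta)^2\big(1+2\zeta\phi_V(0)\big)\norm{f-\tf}^2+K(\eps^2+\teps^2).
\end{align}

Finally, insert \eqref{eq:S1}, \eqref{eq:S2} and \eqref{eq:S3} in \eqref{eq:split}, and move $\zeta\norm{F-\tF}^2$ to the left side. The resulting coefficient of $\norm{f-\tf}^2$ tends to $G_W$ as $\zeta\to0$, which proves the lemma.
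\end{IEEEproof}

\begin{IEEEproof}[Proof of Lem.~\ref{lem:floor}]
We first show that the defects of the steps with $f=\sqrt{\phi_W}$ are bounded away from zero. Suppose instead that $\eps\to0$ along a sequence of maps $u$.

Choose $B$ such that $\pi_B\le1/16$ and $\phi_W$ has mass at most $1/4$ outside $[-B,B]$. A standard Gaussian has mass above $1/2$ on $[-1,1]$. Hence the points that are not $B$-central have $\phi_W$-mass at most
\[
2\norm F_{\mathcal T_B}^2\le4\eps^2+4\pi_B .
\]
For small $\eps$, the $B$-central points of $[-B,B]$ therefore have mass at least $1/4$, and Lebesgue measure at least $1/(4\phi_W(0))$. One of them, $s$, satisfies $e(s)^2\le4\phi_W(0)\eps^2$. By Lem.~\ref{lem:local},
\[
\int_{s-B}^{s+B}\min\big\{f(s),|f(s')-f_s(s')|\big\}^2ds'\to0 .
\]
Along a subsequence, $s$ and $\mu(s)$ converge, and $f(s)\ge f(B)>0$ throughout. In the limit, $\sqrt{\phi_W}$ agrees on an interval with a multiple of a translate of $\sqrt{\phi_V}$. This is impossible because $V<W$. Hence $\eps\ge c_1$ for some $c_1\in(0,1]$.

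For a general step, write $f=A\sqrt{\phi_W}+f^\perp$ with $A\ge0$. Removing $f^\perp$ changes the amplitude by $\norm{f^\perp}$ in norm. Therefore
$\eps\ge c_1A-\norm{f^\perp}\ge c_1\norm f-2\norm{f^\perp}$.
\end{IEEEproof}

\section{Gaussian Interference}
\label{s:gauss}

In Costa's original model the interference is i.i.d.\ Gaussian, so the converse cannot concentrate its energy in a strong burst. The results of Sec.~\ref{s:main} then give the following.

\begin{thm}[Gaussian interference]
\label{thm:gauss}
For Gaussian interference, $\Delta_d>0$ for every $d$, the bound \eqref{eq:ach} holds, and
\begin{align}
2C\le\underline E\le\overline E\le2C+\log\Big(1+\frac{1+P}Q\Big).
\end{align}
\end{thm}

\begin{IEEEproof}
\textit{Achievability.} The analysis of Sch.~\ref{sch:lin} used only that the interference samples are independent and centered with $\sum_t\E[s_t^2]\le nQ$.

\textit{Impossibility.} Fano's inequality and Prop.~\ref{prop:burst}, with $N=n$ and $W=Q$, give $\Delta_d\ge c(d+1)^{-2}(G_Q+\eta)^{-d}$ for every $\eta>0$. It remains to note that $G_Q=(1+P)\big(1+(1+P)/Q\big)$.
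\end{IEEEproof}

\section{Unconstrained Interference}
\label{s:arb}

We now let the interference be arbitrarily strong, as in~\cite{ESZ}. The power of Sch.~\ref{sch:lin} is then unbounded. Nevertheless, the convergence remains exponential.

\begin{thm}[Unconstrained interference]
\label{thm:arb}
For unconstrained interference, $\Delta_d=O\big(d\,(1+P)^{-d/3}\big)$, and
\begin{align}
\tfrac23C\le\underline E\le\overline E\le2C .
\end{align}
\end{thm}

We use a dithered modulo reduction, as in~\cite{ESZ}, but with a modulus $\Lambda$ much larger than the input. Wrap-arounds are then rare, and the encoder learns them through the feedback and reports them afterwards. Below, reduction modulo $\Lambda$ is to the interval $[-\Lambda/2,\Lambda/2)$.

\begin{scheme}[Modulo-linear]
\label{sch:mod}
\

\emph{Offline.} The terminals draw i.i.d.\ dithers $\omega_t$, uniform over $[0,\Lambda)$.

\emph{Encoder.}
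\begin{itemize}
\item Forms $s^\circ_t\triangleq(s_t+\omega_t)\bmod\Lambda$ and, from the feedback, the virtual output $y^\circ_t\triangleq y_t-s_t+s^\circ_t=x_t+s^\circ_t+z_t$.
\item Runs Sch.~\ref{sch:lin} on the virtual channel, with $t_0=1$ and without the signs, in $n$ separate blocks of length $n$ that carry independent messages.
\item Computes the integers $k_t$ defined by $y^\circ_t=\big[(y_t+\omega_t)\bmod\Lambda\big]+k_t\Lambda$.
\item Sends $(k_t)_{t\le n^2}$ in a final phase, using Tomlinson--Harashima precoding~\cite{Tom,HM}.
\end{itemize}

\emph{Decoder.} Decodes $(k_t)$, reconstructs $(y^\circ_t)$, and applies the decoder of Sch.~\ref{sch:lin} to each block.
\end{scheme}

\begin{IEEEproof}[Proof of Th.~\ref{thm:arb}]
\textit{Achievability.} Take $\Lambda=(1+P)^{d/3}$ with $d$ large. Whatever the interference, the $s^\circ_t$ are i.i.d.\ uniform with variance $\Lambda^2/12$. By \eqref{eq:ach} with $Q=\Lambda^2/12$, the blocks support a rate $C-O(\Lambda^2(1+P)^{-d})=C-O(1/\Lambda)$. The error probability of each block is exponentially small in $n$.

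We next bound the number of wrap-arounds. By \eqref{eq:x} and \eqref{eq:xrec}, the coefficient of $s^\circ_t$ in $x_t$ lies in $(-1,0)$. Hence $|y^\circ_t|\le|s^\circ_t|+|\xi_t|$, where $\xi_t$ is independent of $s^\circ_t$ and $\E[\xi_t^2]\le\E[x_t^2]+1$. Since $|s^\circ_t|$ is uniform over $[0,\Lambda/2]$,
\begin{align}
\E|k_t|\le\E\Big\lfloor\frac{|s^\circ_t|+|\xi_t|}\Lambda+\frac12\Big\rfloor\le\frac{2\,\E|\xi_t|}\Lambda .
\end{align}
The sum of $|k_t|$ over a block thus has mean at most $2n\sqrt{1+P}/\Lambda$. Its second moment is $O(n^2)$, because $|k_t|\le|y_t^\circ|/\Lambda+1/2$, and the blocks are i.i.d. By Chebyshev's inequality, $\sum_t|k_t|\le\nu n^2$ with probability tending to one, where $\nu\triangleq3\sqrt{1+P}/\Lambda$. For $\nu\le1/2$, the number of integer sequences with this property is at most
\begin{align}
\nu^{-\nu n^2}\Big(\sum_{k\in\mathbb Z}\nu^{|k|}\Big)^{n^2}\le\exp\Big\{n^2\nu\Big(3+\log\frac1\nu\Big)\Big\}.
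\end{align}

In the final phase, a symbol $b_t$ is sent as $x_t=(b_t-s_t)\bmod2\sqrt P$, so that $x_t^2\le P$. The decoder obtains $(b_t+z_t)\bmod2\sqrt P$. This memoryless channel has a positive capacity that depends only on $P$. The final phase therefore takes a fraction $O(\nu\log(1/\nu))=O(d/\Lambda)$ of the time, and $\Delta_d=O(d/\Lambda)$.

\textit{Impossibility.} A code for unconstrained interference is also a code for power-limited interference, so Th.~\ref{thm:main} applies.
\end{IEEEproof}

\section{The Gain from Feedback}
\label{s:gain}

The exponential convergence found above is not possible without feedback. A crude bound suffices to show this.

\begin{corol}[Feedback increases capacity]
In each of the three interference models, feedback strictly increases the capacity for all sufficiently large $d$.
\end{corol}

\begin{IEEEproof}
Consider an encoder without feedback in the setting of Prop.~\ref{prop:burst}. Given $(\om,s_{\setminus t})$, the sample $s_t$ has density $\phi_W$ and $x_t$ is a function of it. By convexity of divergence and Lem.~\ref{lem:floor} with $f=\sqrt{\phi_W}$,
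\begin{align}
\delta_t\ge\KL{P_{s_t|\om,s_{\setminus t},y_t}}{q(\cdot|y_t)}\ge c_1^2 .
\end{align}
By \eqref{eq:loss} and \eqref{eq:sum}, $nC-I(\om;y^n)\ge Nc_1^2/(d+1)$. Taking $W=Q$ and arguing as in the preceding converses, the gap without feedback is at least $c_1^2/(2(d+1))$ in each model. With feedback it is exponentially small, by Ths.~\ref{thm:main}--\ref{thm:arb}.
\end{IEEEproof}

\section{Discussion}
\label{s:disc}

\subsection{Gaussian Interference of Moderate Power}

We have not determined the exponent for i.i.d.\ Gaussian interference of a fixed variance. The bounds of Th.~\ref{thm:gauss} meet only as $Q/(1+P)\to\infty$. The constant $G_W$ in Lem.~\ref{lem:growth} cannot be lowered, as two nearby translates of a zero-defect step show. A better converse along these lines would have to treat several channel uses jointly.

\subsection{Unconstrained Interference}

The exponent $2C/3$ in Th.~\ref{thm:arb} balances the linear loss, of order $\Lambda^2(1+P)^{-d}$, against the frequency $1/\Lambda$ of wrap-arounds. We do not know whether this balance is optimal.

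\subsection{Fixed Look-Ahead}

Th.~\ref{thm:main} determines the gap up to subexponential factors. The exact capacity for a fixed $d$ remains open, as does the optimality of the prefactor in \eqref{eq:ach}.

\end{document}
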